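\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Assump}{Assumption}[section]
\newtheorem{Theo}[Assump]{Theorem}
\newtheorem{Lemma}[Assump]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Assump]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dto}{\Rightarrow}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
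\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bF}{\bm{F}}
\newcommand{\dC}{\dot{C}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sliding block maxima with multiple block sizes:\\
a short proof of the functional central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zou, Volgushev and B\"ucher proved that the empirical copula process of the sliding block maxima of a stationary multivariate time series converges weakly, uniformly in the block size. We give a short, self-contained proof of their theorem. It rests on two consequences of stationarity. First, a block maximum on the uniform scale, plus the logarithm of the block size, is non-decreasing in the block size. Second, the sliding blocks process is an average of identically distributed processes built from disjoint blocks. Tightness then follows from a moment bound for bounded independent variables, with no coupling construction and no entropy inequality. Both conditions on the $\alpha$-mixing coefficients in the original theorem turn out to be unnecessary. The averaging also gives a brief proof that sliding blocks never increase the asymptotic variance.
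\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 62G32, 62E20; secondary 60F17, 60G70.

\noindent\emph{Keywords:} block maxima, extreme-value copula, empirical process, absolute regularity.

\section{Introduction}\label{sec:intro}

The block maxima method draws inference on extremes from the largest observations in stretches of consecutive data. For a multivariate time series, the dependence between the componentwise maxima is described by a copula, whose limit $C_\infty$ for growing block size is the natural target of estimation. \citet{BS14} derived the asymptotic distribution of the empirical copula of maxima over disjoint blocks of one size. \citet{BS18} showed, for univariate heavy-tailed data, that it pays to let the block slide through the sample.

\citet{ZVB21}, henceforth ZVB, treated sliding blocks in the multivariate case. Their main result, Theorem~2.10, is a functional central limit theorem for the empirical copula in which the block size is an argument of the process. Their results on aggregation and bias correction are built on it. We know of no proof of this theorem other than the original one. Among later results, \citet{BZ23} obtain a functional limit theorem for univariate maxima and a single block size, under rate conditions on both the $\alpha$- and the $\beta$-mixing coefficients. \citet{DN21} treat sliding blocks statistics of events whose probability tends to zero, under entropy conditions that have to be checked in each application.

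The hard part of the proof in ZVB is tightness in the block size. It involves coupling arrays of block maxima, a bracketing maximal inequality, and a bound on the size of the brackets (their Lemma~A.6). That bound takes several pages of case distinctions and uses a polynomial mixing rate. The present paper replaces these arguments by two observations.

The first is that the distribution functions $F_k$ and $F_l$ of maxima over $k\le l$ observations satisfy $0\le F_k-F_l\le\log(l/k)$, for every stationary series. This takes three lines to prove and gives the brackets at once. It also disposes of the boundary terms in the calculation of the covariance. The second is that the sliding blocks process is an average of shifted copies of one process based on well separated blocks. By the triangle inequality, overlapping blocks need not be considered in the proof of tightness at all. Beyond this, we obtain the finite-dimensional limits from blocks of fixed relative length, and we pass to ranks by an exact identity instead of a differentiability theorem for the copula map.

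The resulting proof uses no lemma of ZVB or of \citet{BS14}. It also yields more than the original statement, since only the condition on the $\beta$-mixing coefficients is needed. In particular, the polynomial rate, which ZVB suggested might be relaxed, can be omitted.

The individual devices are classical. The inequality for $F_k-F_l$ is an elementary fact about hitting times of stationary sequences, in the tradition of \citet{Kac47}; see \citet{Gem73} for continuous time. Averaging over shifts is the device of \citet[Section~5]{Hoe63}. Lemma~\ref{lem:swap} is a bounded differences form of the decoupling lemma of \citet{Ebe84} and \citet{Yu94}, and plays the role of Berbee's coupling in \citet{BS14} and ZVB. Chaining with moments and a final bracket can be found in \citet{AP94}. The factorization in Lemma~\ref{lem:prod} goes back to \citet{Lea83} and \citet{Hsi89}, and its use for overlapping blocks to \citet{BS18} and ZVB. The blocking is Bernstein's, as used for $m$-dependent variables by \citet{HR48}. In the passage to ranks, the treatment of the boundary follows \citet{Seg12}, and that of ties and of the remainder $C_k-C_\infty$ follows \citet{BS14} and ZVB. Our contribution is to see that the two observations above remove the technical core of the problem.

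Section~\ref{sec:main} contains the assumptions, the results and the key inequality. The remaining proofs are given in full in Appendix~\ref{sec:proofs}. Numbered statements of ZVB refer to the arXiv version.

Inequalities, minima and powers of vectors are taken componentwise, $\|\cdot\|$ is the supremum norm, and $\be_j$ is the $j$th unit vector. Limits are for $n\to\infty$ unless stated otherwise. The arrow $\dto$ denotes weak convergence as in \citet{VW96}, and $o_\Prob$, $O_\Prob$ refer to outer probability $\Prob^*$.

\section{Functional weak convergence for sliding block maxima}\label{sec:main}

Let $(\bX_i)_{i\in\Z}$ be a strictly stationary sequence in $\R^d$ with continuous margins, observed at times $1,\dots,n$. For $k\ge1$ and $i\in\Z$, let $\bM_{k,i}=(M_{k,i,1},\dots,M_{k,i,d})$ be the componentwise maximum of $\bX_i,\dots,\bX_{i+k-1}$. Denote its c.d.f.\ by $F_k$ and its (continuous) marginal c.d.f.s by $F_{k,j}$, all extended to infinite arguments. Put
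\[
\bF_k(\bx)=(F_{k,1}(x_1),\dots,F_{k,d}(x_d)),\qquad
\bU_{k,i}=\bF_k(\bM_{k,i}),\qquad
C_k(\bu)=\Prob(\bU_{k,1}\le\bu).
\]
The coordinates $U_{k,i,j}$ are standard uniform and $F_k=C_k\circ\bF_k$. Like every copula, $C_k$ is non-decreasing and $1$-Lipschitz in each coordinate.

\begin{Assump}\label{ass:doa}
As $k\to\infty$, $C_k$ converges pointwise to a copula $C_\infty$.
\end{Assump}

\subsection{Known marginal distributions}\label{sec:known}

Fix $A=[a_\wedge,a_\vee]\subset(0,\infty)$, possibly a single point, and a sequence of integers $m=m_n$. Write
\[
T=[0,1]^d\times A,\qquad N=n/m,\qquad k_a=\floor{ma},
\]
and define, for $(\bu,a)\in T$,
\[
\hat C^\circ_{n,k}(\bu)=\frac1{n-k+1}\sum_{i=1}^{n-k+1}\ind(\bU_{k,i}\le\bu),\qquad
\bbC_n(\bu,a)=\sqrt N\{\hat C^\circ_{n,k_a}(\bu)-C_{k_a}(\bu)\}.
\]
The mixing coefficient $\beta(g)$ is the total variation distance $\sup_B|P(B)-Q(B)|$ between the joint law $P$ of $(\bX_i)_{i\le0}$ and $(\bX_i)_{i\ge g}$ and the product $Q$ of their laws.

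\begin{Assump}\label{ass:mix}
We have $m\to\infty$, $N\to\infty$ and $\sqrt N\,\beta(m)\to0$.
\end{Assump}

These are parts (i) and (iii) of Assumption~2.3 in ZVB. Their parts (ii) and (iv), namely $\alpha(g)=o(g^{-1-\varrho})$ and $N^{1/2+\zeta}\alpha(m)\to0$ for some $\varrho,\zeta>0$, are not imposed. As $\beta$ is non-increasing, Assumption~\ref{ass:mix} implies $\beta(g)\to0$ for $g\to\infty$.

\begin{Theo}\label{theo:known}
Under Assumptions~\ref{ass:doa} and~\ref{ass:mix}, $\bbC_n\dto\bbC$ in $\ell^\infty(T)$, where $\bbC$ is a tight centred Gaussian process with continuous paths. Its covariance at $s=(\bu,a)$ and $t=(\bv,c)$ is $\int_{-a}^c\kappa_{s,t}(\xi)\diff\xi$, where
\begin{equation}\label{eq:kappa}
\kappa_{s,t}(\xi)=C_\infty(\bu^{1/a})^{a-\lambda}\,C_\infty(\bu^{1/a}\wedge\bv^{1/c})^{\lambda}\,C_\infty(\bv^{1/c})^{c-\lambda}-C_\infty(\bu)C_\infty(\bv),
\end{equation}
$\lambda=\lambda(\xi)$ is the length of $[\xi,\xi+a]\cap[0,c]$, and $0^0=1$.
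\end{Theo}

For $a\le c$, the overlap $\lambda$ equals $\xi+a$ on $[-a,0]$, $a$ on $[0,c-a]$ and $c-\xi$ on $[c-a,c]$. This gives the three integrals in Theorem~2.4 of ZVB. The key to the proof is the following lemma, which needs neither of the two assumptions.

\begin{Lemma}\label{lem:key}
For all $1\le k\le l$ and $\bx\in[-\infty,\infty]^d$,
\begin{equation}\label{eq:key}
0\le F_k(\bx)-F_l(\bx)\le\log(l/k).
\end{equation}
Consequently, $k\mapsto U_{k,i,j}+\log k$ is non-decreasing.
\end{Lemma}

\begin{proof}
The events $\{\bM_{k,i}\le\bx,\ \bX_{i+k}\not\le\bx\}$, $i=1,\dots,k+1$, are disjoint, because the time $i+k$ lies in the block starting at $i'$ whenever $i<i'\le k+1$. Each has probability $F_k(\bx)-F_{k+1}(\bx)$, which is therefore at most $1/(k+1)\le\log\{(k+1)/k\}$. Summation gives \eqref{eq:key}. Setting all coordinates but one to $+\infty$, we obtain $U_{k,i,j}\le F_{k,j}(M_{l,i,j})\le U_{l,i,j}+\log(l/k)$.
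\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:known}]
Let $\omega_n(\delta)=\sup\{|\bbC_n(s)-\bbC_n(t)|:\|s-t\|\le\delta\}$. We use the standard criterion \citep[Theorems~1.5.4 and~1.5.7, Addendum~1.5.8]{VW96}: bounded processes on the compact set $T$ converge weakly in $\ell^\infty(T)$ to a tight limit with continuous paths if their finite-dimensional distributions converge and
\begin{equation}\label{eq:equi}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Prob^*(\omega_n(\delta)>\varepsilon)=0\qquad\text{for all }\varepsilon>0.
\end{equation}
There are three steps.
\begin{enumerate}
\item[(i)] Lemma~\ref{lem:equi} proves \eqref{eq:equi}.
\item[(ii)] Lemma~\ref{lem:cov} identifies $\kappa_{s,t}(\xi)$ as the limiting covariance of two blocks at lag $\floor{m\xi}$.
\item[(iii)] Lemma~\ref{lem:fidi} deduces convergence of the finite-dimensional distributions.\qedhere
\end{enumerate}
\end{proof}

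\begin{Remark}[Slow mixing]
If $\beta(g)=O(g^{-b})$ for some $b>0$, then Assumption~\ref{ass:mix} holds whenever $m=o(n)$ and $n=o(m^{1+2b})$. Series with non-summable mixing coefficients are thus covered.
\end{Remark}

\subsection{Unknown marginal distributions}\label{sec:ranks}

Let $\hat F_{n,k,j}$ be the empirical c.d.f.\ of $M_{k,1,j},\dots,M_{k,n-k+1,j}$. The empirical copula of the sliding block maxima and the associated process are
\begin{align*}
\hat C_{n,k}(\bu)&=\frac1{n-k+1}\sum_{i=1}^{n-k+1}\ind\{\hat F_{n,k,j}(M_{k,i,j})\le u_j\text{ for all }j\},\\
\widehat\bbC_n(\bu,a)&=\sqrt N\{\hat C_{n,k_a}(\bu)-C_{k_a}(\bu)\}.
\end{align*}

\begin{Assump}\label{ass:pd}
For each $j$, the derivative $\dC_{\infty,j}=\partial C_\infty/\partial u_j$ exists and is continuous on $\{\bu\in[0,1]^d:0<u_j<1\}$.
\end{Assump}

Set $\dC_{\infty,j}(\bu)=0$ if $u_j\in\{0,1\}$, so that $0\le\dC_{\infty,j}\le1$ everywhere. Further, let
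\[
\dC_{k,j}(\bu)=\limsup_{h\downarrow0}\frac{C_k(\bu+h\be_j)-C_k(\bu)}h,\qquad
Q_{j,\delta}=\{\bu\in[0,1]^d:\delta\le u_j\le1-\delta\}.
\]

\begin{Assump}\label{ass:quality}
For every convergent sequence $(a_n)$ in $A$, with $l_n=\floor{ma_n}$, at least one of the following holds.
\begin{enumerate}
\item[\rm(a)] The sequence $\sqrt{n/l_n}\,(C_{l_n}-C_\infty)$ is relatively compact in $\mathcal C([0,1]^d)$.
\item[\rm(b)] For all $j$ and $\delta\in(0,1/2)$, $\dC_{k,j}\to\dC_{\infty,j}$ uniformly on $Q_{j,\delta}$ as $k\to\infty$.
\item[\rm(c)] There are a positive function $\varphi$ and a function $S$, H\"older continuous of order $\tau\in(0,1]$ on $[0,1]^d$, such that $(n/l_n)^{(1-\tau)/2}\varphi(l_n)\to0$ and $\sqrt{n/l_n}\,\{C_{l_n}-C_\infty-\varphi(l_n)S\}$ is relatively compact in $\mathcal C([0,1]^d)$.
\end{enumerate}
\end{Assump}

These are the three alternatives in Theorem~2.10 of ZVB, except that their version of (c) also asks for a second order expansion $C_k-C_\infty=\varphi(k)S+o(\varphi(k))$ with regularly varying $\varphi$. The following result therefore contains their theorem.

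\begin{Theo}[Weak convergence of the empirical copula process, uniformly in the block size]\label{theo:main}
Under Assumptions~\ref{ass:doa}, \ref{ass:mix}, \ref{ass:pd} and~\ref{ass:quality}, $\widehat\bbC_n\dto\widehat\bbC$ in $\ell^\infty(T)$, where
\begin{equation}\label{eq:limit}
\widehat\bbC(\bu,a)=\bbC(\bu,a)-\sum_{j=1}^d\dC_{\infty,j}(\bu)\,\bbC(\bu^{(j)},a)
\end{equation}
and $\bu^{(j)}$ has $j$th coordinate $u_j$ and all other coordinates equal to $1$.
\end{Theo}

\subsection{Comparison with disjoint blocks}\label{sec:comp}

For disjoint blocks, \citet{BS14} obtain the centred Gaussian limit $\bbC^D$ with covariance $C_\infty(\bu\wedge\bv)-C_\infty(\bu)C_\infty(\bv)$ if the margins are known. If they are estimated, the limit is $\widehat\bbC^D(\bu)=\bbC^D(\bu)-\sum_j\dC_{\infty,j}(\bu)\bbC^D(\bu^{(j)})$. The next result is Theorem~2.12 of ZVB, who prove it by means of an auxiliary periodic process. It also follows directly from averaging over shifts.

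\begin{Theo}\label{theo:comp}
Let $1\in A$ and let $C_\infty$ be an extreme-value copula satisfying Assumption~\ref{ass:pd}. For all $\bu_1,\dots,\bu_J\in[0,1]^d$ and $\theta_1,\dots,\theta_J\in\R$,
\[
\Var\Big(\sum_{r=1}^J\theta_r\bbC(\bu_r,1)\Big)\le\Var\Big(\sum_{r=1}^J\theta_r\bbC^D(\bu_r)\Big),
\]
and the same holds with $\widehat\bbC$, $\widehat\bbC^D$ in place of $\bbC$, $\bbC^D$.
\end{Theo}

\appendix

\section{Proofs for Section~\ref{sec:main}}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:known}}

Assumptions~\ref{ass:doa} and~\ref{ass:mix} are in force, $n$ is large, and $\lesssim$ hides constants that depend only on $d$ and $A$. For $t=(\bu,a)\in T$, put
\[
D_i(t)=\ind(\bU_{k_a,i}\le\bu)-C_{k_a}(\bu).
\]
With $q=\ceil{a_\vee}+1$, the process $D_i$ is a function of the $(q-1)m$ observations starting at time $i$. Since $|D_i|\le1$, changing the number of summands and the divisor by $O(m)$ changes an average of about $n$ of the $D_i$ by $O(1/N)$. Hence, for any integers $n'=n+O(m)$,
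\begin{equation}\label{eq:edge}
\bbC_n(t)=\frac1{\sqrt N}\,\frac1m\sum_{i=1}^{n'}D_i(t)+O(N^{-1/2}),
\end{equation}
with a deterministic bound on the remainder that is uniform in $t$.

Mixing is used only through the next lemma. Call $Y_1,\dots,Y_K$ \emph{$g$-separated} if each $Y_r$ is a random vector determined by $(\bX_i)_{i\in I_r}$, for finite intervals $I_r$ with $\min I_{r+1}-\max I_r\ge g$.

\begin{Lemma}\label{lem:swap}
Let $Y_1,\dots,Y_K$ be $g$-separated, and let $Y_1^*,\dots,Y_K^*$ be independent with $Y_r^*$ distributed as $Y_r$. If a measurable complex function $\Phi$ changes by at most $\Delta$ when any one of its arguments is changed, then
\[
|\Exp\Phi(Y_1,\dots,Y_K)-\Exp\Phi(Y_1^*,\dots,Y_K^*)|\le2K\Delta\,\beta(g).
\]
\end{Lemma}

\begin{proof}
Take the $Y_r^*$ independent of the time series, and replace $Y_r$ by $Y_r^*$ for $r=K,K-1,\dots,1$ in turn. With $\Psi(y_1,\dots,y_r)=\Exp\Phi(y_1,\dots,y_r,Y_{r+1}^*,\dots,Y_K^*)$, the change in step $r$ is
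\[
\Exp\Psi(Y_1,\dots,Y_{r-1},Y_r)-\Exp\Psi(Y_1,\dots,Y_{r-1},Y_r^*).
\]
Subtracting $\Psi(y_1,\dots,y_{r-1},y^0)$ from $\Psi$, for a fixed $y^0$, leaves this difference unaltered and makes $|\Psi|\le\Delta$. The two laws are within total variation distance $\beta(g)$, so the difference is at most $2\Delta\beta(g)$ in modulus.
\end{proof}

\subsubsection{Step (i): asymptotic equicontinuity}

We measure distances in $T$ by the semimetric
\[
\rho\big((\bu,a),(\bv,c)\big)=\max\{\|\bu-\bv\|,\ |\log(k_a/k_c)|\},
\]
which depends on $n$ and satisfies $\rho(s,t)\lesssim\|s-t\|+1/m$.

\begin{Lemma}\label{lem:bracket}
For $t\in T$ and $\eta>0$ there is an event $B(t,\eta)$, determined by $\bX_1,\dots,\bX_{(q-1)m}$ and of probability at most $6d\eta$, outside which $\ind(\bU_{k_c,1}\le\bv)$ has the same value for all $(\bv,c)\in T$ within $\rho$-distance $\eta$ of $t$.
\end{Lemma}

\begin{proof}
Let $t=(\bu,a)$, and let $k\le l$ be the smallest and largest values of $k_c$ in this ball. Then $\log(l/k)\le2\eta$. By Lemma~\ref{lem:key}, for every $(\bv,c)$ in the ball and every $j$,
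\[
\{U_{l,1,j}\le u_j-3\eta\}\subset\{U_{k_c,1,j}\le v_j\}\subset\{U_{k,1,j}\le u_j+3\eta\}.
\]
The outer events do not depend on $(\bv,c)$. As the variables are uniform, the difference of these two events has probability at most $6\eta$. Let $B(t,\eta)$ be the union of the $d$ differences.
\end{proof}

\begin{Lemma}\label{lem:equi}
Condition \eqref{eq:equi} holds.
\end{Lemma}

\begin{proof}
Consider the seminorm $\Omega_r(f)=\sup\{|f(s)-f(t)|:\rho(s,t)<2^{-r}\}$. The processes below involve finitely many block sizes and are right-continuous in $\bu$, so $\Omega_r$ is a countable supremum for them. By Markov's inequality, it suffices to show that, for each fixed integer $r\ge0$,
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\Exp\,\Omega_r(\bbC_n)\lesssim2^{-r/4}.
\end{equation}

\emph{Reduction to independent blocks.} Let $\ell=qm$ and $K=\floor{n/\ell}$. By \eqref{eq:edge} with $n'=K\ell$,
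\[
\bbC_n=q\sqrt{K/N}\;\frac1\ell\sum_{i=1}^{\ell}Z_i+O(N^{-1/2}),\qquad
Z_i=\frac1{\sqrt K}\sum_{h=1}^{K}D_{i+(h-1)\ell}.
\]
The $Z_i$ are identically distributed, so $\Exp\,\Omega_r(\bbC_n)\le q\,\Exp\,\Omega_r(Z_1)+o(1)$. Now $\Omega_r(Z_1)$ is a function of $K$ stretches $Y_1,\dots,Y_K$ of the series, each of length $(q-1)m$, which are $m$-separated. Changing one of them changes $\Omega_r(Z_1)$ by at most $2/\sqrt K$. By Lemma~\ref{lem:swap}, at a cost of $4\sqrt K\beta(m)\to0$, we may replace $Z_1$ by the process $Z$ formed in the same way from i.i.d.\ stretches $Y_1^*,\dots,Y_K^*$.

\emph{A moment bound.} Put $\bbG f=K^{-1/2}\sum_h\{f(Y_h^*)-\Exp f(Y_h^*)\}$ and $p=8(d+1)$. Events determined by $Y_1$ are identified with sets of values of $Y_1$. If $|f|\le\ind_B$, then
\begin{equation}\label{eq:moment}
(\Exp|\bbG f|^p)^{1/p}\lesssim\{\Prob(B)+1/K\}^{1/2}.
\end{equation}
Indeed, expand $\Exp(\sqrt K\,\bbG f)^p$. Terms in which some index occurs exactly once vanish, and the terms with $j\le p/2$ distinct indices contribute $\lesssim\{K\Prob(B)\}^j$ in total.

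\emph{Chaining.} The map $(\bu,a)\mapsto(\bu,\log(k_a/m))$ sends $(T,\rho)$ isometrically into a fixed bounded subset of $\R^{d+1}$. So there are sets $T_0\subset T_1\subset\dots\subset T$ with $|T_h|\lesssim2^{h(d+1)}$ such that each $t\in T$ is within $\rho$-distance $2^{-h}$ of some $t_h\in T_h$. Let $R=\ceil{\log_2K}$, which exceeds $r$ for large $n$, and put
\[
L_h=\max\{|Z(s)-Z(t)|:s,t\in T_h,\ \rho(s,t)\le3\cdot2^{-h}\},\qquad
L=\max_{t\in T_R}|\bbG\ind_{B(t,2^{-R})}|.
\]
For $h\le R$ we have $1/K\le2\cdot2^{-h}$. By Lemma~\ref{lem:bracket} and \eqref{eq:moment}, each variable in the maximum $L_h$ has $L^p$-norm $\lesssim2^{-h/2}$. Bounding a maximum of $p$th powers by their sum gives
\[
\Exp L_h\lesssim|T_h|^{2/p}\,2^{-h/2}\lesssim2^{-h/4},\qquad\text{and likewise}\qquad\Exp L\lesssim2^{-R/4}.
\]
For any $t\in T$, Lemma~\ref{lem:bracket} with $B=B(t_R,2^{-R})$ shows that
\[
|Z(t)-Z(t_R)|\le\bbG\ind_B+2\sqrt K\,\Prob(B)\le L+12d/\sqrt K.
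\]
If $\rho(s,t)<2^{-r}$, join $s$ to $t$ along $s,s_R,\dots,s_r,t_r,\dots,t_R,t$. This yields
\[
\Omega_r(Z)\le2\sum_{h=r}^RL_h+2L+24d/\sqrt K,
\]
and \eqref{eq:goal} follows on taking expectations.
\end{proof}

\subsubsection{Step (ii): the covariance of two blocks}

\begin{Lemma}\label{lem:prod}
Let $p$ be fixed, and let $\bx,\bx_1,\dots,\bx_p\in[-\infty,\infty]^d$ depend on $n$ arbitrarily.
\begin{enumerate}
\item[\rm(a)] If $I_1,\dots,I_p$ are disjoint intervals of integers whose lengths tend to infinity, then
\[
\Prob(\bX_i\le\bx_r\text{ for all }i\in I_r\text{ and all }r)=\prod_{r=1}^pF_{|I_r|}(\bx_r)+o(1).
\]
\item[\rm(b)] If $k/m\to b\in(0,\infty)$, then $F_k(\bx)=F_m(\bx)^b+o(1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Fix $g$ and delete the last $g$ points of each interval. By \eqref{eq:key}, the probability and the product each change by at most $\sum_r\log\{|I_r|/(|I_r|-g)\}\to0$. Afterwards they differ by at most $2p\beta(g)$, by Lemma~\ref{lem:swap} applied to a product of indicators. Let $g\to\infty$.

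(b) Fix an integer $p\ge1$, and put $h=\floor{m/p}$ and $p'=\ceil{pb}$. By \eqref{eq:key} and (a), $F_m(\bx)=F_{ph}(\bx)+o(1)=F_h(\bx)^p+o(1)$. Hence
\[
F_{p'h}(\bx)=F_h(\bx)^{p'}+o(1)=F_m(\bx)^{p'/p}+o(1).
\]
By \eqref{eq:key} again, $|F_k(\bx)-F_{p'h}(\bx)|\le\log\{p'/(pb)\}+o(1)$. Now let $p\to\infty$. Then $p'/p\to b$, and $y^{p'/p}\to y^b$ uniformly in $y\in[0,1]$.
\end{proof}

\begin{Lemma}\label{lem:cov}
Let $s=(\bu,a)$ and $t=(\bv,c)$, and extend \eqref{eq:kappa} by zero outside $[-a,c]$. For all real $\xi\notin\{-a,0,c-a,c\}$,
\[
\Cov\big(D_{\floor{m\xi}}(s),D_0(t)\big)\to\kappa_{s,t}(\xi).
\]
\end{Lemma}

\begin{proof}
Let $x_j$ be the largest point of $[-\infty,\infty]$ with $F_{k_a,j}(x_j)=u_j$, so that $\{\bU_{k_a,i}\le\bu\}=\{\bM_{k_a,i}\le\bx\}$. Define $\by$ in the same way from $(\bv,c)$. Lemma~\ref{lem:prod}(b), applied to the margins, gives $\bF_m(\bx)\to\bu^{1/a}$ and $\bF_m(\by)\to\bv^{1/c}$. Since $F_m=C_m\circ\bF_m$ and copulas are uniformly Lipschitz, Assumption~\ref{ass:doa} yields
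\[
F_m(\bx)\to C_\infty(\bu^{1/a}),\qquad F_m(\by)\to C_\infty(\bv^{1/c}),\qquad F_m(\bx\wedge\by)\to C_\infty(\bu^{1/a}\wedge\bv^{1/c}).
\]
If $\xi\notin[-a,c]$, the two blocks are eventually disjoint, and the covariance tends to zero by Lemma~\ref{lem:prod}(a). Otherwise their endpoints cut their union into three intervals with lengths asymptotic to positive multiples of $m$. The event $\{\bM_{k_a,\floor{m\xi}}\le\bx,\ \bM_{k_c,0}\le\by\}$ bounds the observations by $\bx\wedge\by$ on the overlap, and by $\bx$ or $\by$ on the other two intervals. By both parts of Lemma~\ref{lem:prod}, its probability is
\[
F_m(\bx)^{a-\lambda}\,F_m(\bx\wedge\by)^\lambda\,F_m(\by)^{c-\lambda}+o(1).
\]
It remains to subtract $C_{k_a}(\bu)C_{k_c}(\bv)\to C_\infty(\bu)C_\infty(\bv)$.
\end{proof}

\subsubsection{Step (iii): finite-dimensional distributions}

\begin{Lemma}\label{lem:fidi}
For $t_1,\dots,t_J\in T$ and $\theta_1,\dots,\theta_J\in\R$, let $V=\sum_r\theta_r\bbC_n(t_r)$ and $\kappa=\sum_{r,r'}\theta_r\theta_{r'}\kappa_{t_r,t_{r'}}$. Then $\Exp e^{\im V}\to e^{-\sigma^2/2}$, where $\sigma^2=\int_\R\kappa(\xi)\diff\xi$.
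\end{Lemma}

As the $\theta_r$ are arbitrary, this is convergence of the joint characteristic functions to those of $\bbC$.

\begin{proof}
The sequence $W_i=\sum_r\theta_rD_i(t_r)$ is stationary, centred and bounded uniformly in $n$. For a fixed integer $p\ge1$, Lemma~\ref{lem:cov} and bounded convergence give
\begin{equation}\label{eq:var}
\begin{aligned}
\Var\Big(\frac1m\sum_{i=1}^{pm}W_i\Big)
&=\int_\R\Big(p-\frac{|\floor{m\xi}|}m\Big)_+\Cov(W_{\floor{m\xi}},W_0)\diff\xi\\
&\to\sigma_p^2:=\int_\R(p-|\xi|)_+\,\kappa(\xi)\diff\xi.
\end{aligned}
\end{equation}
Since $\kappa$ is integrable, $\sigma_p^2/p\to\sigma^2$ as $p\to\infty$.

Fix $p\ge q$, let $K=\floor{N/(p+q)}$, and cut $\{1,\dots,K(p+q)m\}$ into runs of lengths $pm$ and $qm$ alternately. By \eqref{eq:edge}, $V=V'+V''+o(1)$, where $V'$ collects the runs of the first kind and $V''$ those of the second. Each of $V'$ and $V''$ is $N^{-1/2}$ times a sum of $K$ terms $m^{-1}\sum_{i\in\text{run}}W_i$. These terms are centred, bounded uniformly in $n$, identically distributed and $m$-separated.

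Apply Lemma~\ref{lem:swap} to $\Phi(y_1,\dots,y_K)=\exp(\im zN^{-1/2}\sum_hy_h)$, for fixed $z\in\R$, on the bounded range of the terms. It shows that making the terms independent changes the characteristic function at $z$ by $O(\sqrt N\beta(m))=o(1)$. By \eqref{eq:var} and Lindeberg's theorem, $V'$ and $V''$ are therefore asymptotically centred normal, with variances $\sigma_p^2/(p+q)$ and $\sigma_q^2/(p+q)$. Thus
\[
\limsup_{n\to\infty}\Big|\Exp e^{\im V}-\exp\Big\{-\frac{\sigma_p^2}{2(p+q)}\Big\}\Big|
\le\lim_{n\to\infty}\Exp|e^{\im V''}-1|\le\Big(\frac{\sigma_q^2}{p+q}\Big)^{1/2}.
\]
Let $p\to\infty$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:ranks}}

Assumption~\ref{ass:quality} is needed only for the following deterministic statement.

\begin{Lemma}\label{lem:lin}
Under the assumptions of Theorem~\ref{theo:main}, for fixed $j$, $\delta\in(0,1/2)$ and $H<\infty$,
\[
\sqrt N\{C_{k_a}(\bw+h\be_j/\sqrt N)-C_{k_a}(\bw)\}-h\,\dC_{\infty,j}(\bw)\to0
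\]
uniformly in $a\in A$, $\bw\in Q_{j,\delta}$ and $|h|\le H$.
\end{Lemma}

\begin{proof}
Since $A$ is compact, a subsequence argument shows that it suffices to consider a convergent sequence $a=a_n$ and arbitrary sequences $\bw=\bw_n$, $h=h_n$. Put $\bw'=\bw+h\be_j/\sqrt N$. The segment from $\bw$ to $\bw'$ eventually lies in $Q_{j,\delta/2}$, where $\dC_{\infty,j}$ is uniformly continuous. By the mean value theorem, the claim holds with $C_\infty$ in place of $C_{k_a}$. It remains to show that $R_n=\sqrt N(C_{l_n}-C_\infty)$ satisfies $R_n(\bw')-R_n(\bw)\to0$. Note that $N$ and $n/l_n$ are of the same order.

In case (a), the $R_n$ are equicontinuous by the Arzel\`a--Ascoli theorem. In case (c), the same is true of $R_n-\sqrt N\varphi(l_n)S$, and
\[
\sqrt N\varphi(l_n)|S(\bw')-S(\bw)|=O\big(N^{(1-\tau)/2}\varphi(l_n)\big)\to0.
\]
In case (b), $R_n$ is Lipschitz on the segment, with derivative $\sqrt N(\dC_{l_n,j}-\dC_{\infty,j})$ almost everywhere. Its increment is thus at most $H\sup_{Q_{j,\delta/2}}|\dC_{l_n,j}-\dC_{\infty,j}|\to0$.
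\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
All $o_\Prob$ and $O_\Prob$ terms below are uniform in $(\bu,a)\in T$. We use \eqref{eq:equi} and $\|\bbC_n\|=O_\Prob(1)$, which follows from Theorem~\ref{theo:known}. Write $k=k_a$ and let $G_j$ be the $j$th margin of $\hat C^\circ_{n,k}$, so that
\begin{equation}\label{eq:margin}
\bbC_n(\bu^{(j)},a)=\sqrt N\{G_j(u_j)-u_j\}.
\end{equation}
Almost surely, $G_j(0)=0$ and each $M_{k,i,j}$ is the $F_{k,j}$-quantile of $U_{k,i,j}$. The two samples then have the same ranks, ties included, that is, $\hat F_{n,k,j}(M_{k,i,j})=G_j(U_{k,i,j})$.

\emph{An exact identity.} Let $v_j$ be the largest of the points $0,U_{k,1,j},\dots,U_{k,n-k+1,j}$ at which $G_j\le u_j$. Then $G_j(U_{k,i,j})\le u_j$ if and only if $U_{k,i,j}\le v_j$. Hence $\hat C_{n,k}(\bu)=\hat C^\circ_{n,k}(\bv)$, or equivalently
\begin{equation}\label{eq:exact}
\widehat\bbC_n(\bu,a)=\bbC_n(\bv,a)+\sqrt N\{C_k(\bv)-C_k(\bu)\}.
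\end{equation}
By the choice of $v_j$, the difference $u_j-G_j(v_j)$ lies between $0$ and the largest jump of $G_j$. By \eqref{eq:margin}, the jumps of $\sqrt NG_j$ are at most $\omega_n(\delta)$ for every $\delta>0$, so they are $o_\Prob(1)$. Therefore
\[
h_j:=\sqrt N(v_j-u_j)=-\bbC_n(\bv^{(j)},a)+o_\Prob(1)=O_\Prob(1).
\]
In particular $\|\bv-\bu\|=o_\Prob(1)$, and \eqref{eq:equi} gives
\begin{equation}\label{eq:h}
h_j=-\bbC_n(\bu^{(j)},a)+o_\Prob(1),\qquad\bbC_n(\bv,a)=\bbC_n(\bu,a)+o_\Prob(1).
\end{equation}

\emph{Linearization.} Move from $\bu$ to $\bv$ one coordinate at a time. With $\bw_j=(v_1,\dots,v_{j-1},u_j,\dots,u_d)$, the last term in \eqref{eq:exact} equals $\sum_j\{h_j\dC_{\infty,j}(\bu)+\varepsilon_j\}$, where
\[
\varepsilon_j=\sqrt N\{C_k(\bw_j+h_j\be_j/\sqrt N)-C_k(\bw_j)\}-h_j\dC_{\infty,j}(\bu).
\]
Fix $\delta\in(0,1/2)$. For $\bu\in Q_{j,\delta}$ we have $\bw_j\in Q_{j,\delta}$, so $\varepsilon_j=o_\Prob(1)$ by Lemma~\ref{lem:lin} and the uniform continuity of $\dC_{\infty,j}$ on that set. For the other $\bu$, note that the difference quotients of $C_k$ and the values of $\dC_{\infty,j}$ lie in $[0,1]$, and that \eqref{eq:margin} vanishes at $u_j\in\{0,1\}$. By \eqref{eq:h}, this gives $|\varepsilon_j|\le|h_j|\le\omega_n(\delta)+o_\Prob(1)$. Letting $\delta\downarrow0$ and using \eqref{eq:equi}, we find $\varepsilon_j=o_\Prob(1)$ on all of $T$. Now \eqref{eq:exact} and \eqref{eq:h} yield
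\[
\widehat\bbC_n(\bu,a)=\bbC_n(\bu,a)-\sum_{j=1}^d\dC_{\infty,j}(\bu)\,\bbC_n(\bu^{(j)},a)+o_\Prob(1).
\]
The leading term is the image of $\bbC_n$ under a bounded linear map on $\ell^\infty(T)$. Theorem~\ref{theo:known} and the continuous mapping theorem give \eqref{eq:limit}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:comp}}

\begin{proof}[Proof of Theorem~\ref{theo:comp}]
The values of $\widehat\bbC(\cdot,1)$ and $\widehat\bbC^D$ are the same linear combinations of values of $\bbC(\cdot,1)$ and $\bbC^D$, so the first inequality implies the second. Both sides of the first depend only on $C_\infty$. We may thus take the $\bX_i$ to be i.i.d.\ with c.d.f.\ $C_\infty$, in which case $C_m=C_\infty$ by max-stability.

Use the notation of Lemma~\ref{lem:fidi} with $t_r=(\bu_r,1)$. The left-hand side is $\sigma^2$, and the right-hand side is $\sigma_D^2=\Var(W_1)$. The variable $m^{-1}\sum_{i=1}^{pm}W_i$ is the average over $i=1,\dots,m$ of the sums $\sum_{h=0}^{p-1}W_{i+hm}$. Each of these has independent terms and hence variance $p\sigma_D^2$. Jensen's inequality and \eqref{eq:var} give $\sigma_p^2\le p\sigma_D^2$. Divide by $p$ and let $p\to\infty$.
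\end{proof}

\begin{thebibliography}{99}

\bibitem[Andrews and Pollard(1994)]{AP94}
Andrews, D.~W.~K. and Pollard, D. (1994). An introduction to functional central limit theorems for dependent stochastic processes. \emph{Internat. Statist. Rev.} 62, 119--132.

\bibitem[B\"ucher and Segers(2014)]{BS14}
B\"ucher, A. and Segers, J. (2014). Extreme value copula estimation based on block maxima of a multivariate stationary time series. \emph{Extremes} 17, 495--528. arXiv:1311.3060.

\bibitem[B\"ucher and Segers(2018)]{BS18}
B\"ucher, A. and Segers, J. (2018). Inference for heavy tailed stationary time series based on sliding blocks. \emph{Electron. J. Stat.} 12, 1098--1125. arXiv:1706.01968.

\bibitem[B\"ucher and Zanger(2023)]{BZ23}
B\"ucher, A. and Zanger, L. (2023). On the disjoint and sliding block maxima method for piecewise stationary time series. \emph{Ann. Statist.} 51, 573--598. arXiv:2110.15576.

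\bibitem[Drees and Neblung(2021)]{DN21}
Drees, H. and Neblung, S. (2021). Asymptotics for sliding blocks estimators of rare events. \emph{Bernoulli} 27, 1239--1269. arXiv:2003.01016.

\bibitem[Eberlein(1984)]{Ebe84}
Eberlein, E. (1984). Weak convergence of partial sums of absolutely regular sequences. \emph{Statist. Probab. Lett.} 2, 291--293.

\bibitem[Geman(1973)]{Gem73}
Geman, D. (1973). A note on the distribution of hitting times. \emph{Ann. Probab.} 1, 854--856.

\bibitem[Hoeffding(1963)]{Hoe63}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem[Hoeffding and Robbins(1948)]{HR48}
Hoeffding, W. and Robbins, H. (1948). The central limit theorem for dependent random variables. \emph{Duke Math. J.} 15, 773--780.

\bibitem[Hsing(1989)]{Hsi89}
Hsing, T. (1989). Extreme value theory for multivariate stationary sequences. \emph{J. Multivariate Anal.} 29, 274--291.

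\bibitem[Kac(1947)]{Kac47}
Kac, M. (1947). On the notion of recurrence in discrete stochastic processes. \emph{Bull. Amer. Math. Soc.} 53, 1002--1010.

\bibitem[Leadbetter(1983)]{Lea83}
Leadbetter, M.~R. (1983). Extremes and local dependence in stationary sequences. \emph{Z. Wahrsch. Verw. Gebiete} 65, 291--306.

\bibitem[Segers(2012)]{Seg12}
Segers, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. \emph{Bernoulli} 18, 764--782.

\bibitem[van der Vaart and Wellner(1996)]{VW96}
van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.

\bibitem[Yu(1994)]{Yu94}
Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22, 94--116.

\bibitem[Zou, Volgushev and B\"ucher(2021)]{ZVB21}
Zou, N., Volgushev, S. and B\"ucher, A. (2021). Multiple block sizes and overlapping blocks for multivariate time series extremes. \emph{Ann. Statist.} 49, 295--320. arXiv:1907.09477.

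\end{thebibliography}

\end{document}
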